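\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title{A short proof of the Sylvester--Gallai theorem\\ for cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every finite subset of $\R^2$ that lies on no cubic curve meets some cubic in exactly nine points.
Cohen and De Zeeuw proved this for sets of at least $250$ points.
Our proof works for sets of every size, and the only result that it quotes is B\'ezout's inequality.
\end{abstract}

\section{Introduction}

One of the oldest results on incidences in the real plane is the following theorem, whose history is told in \cite{GT}.

\begin{theorem}[Sylvester--Gallai]\label{thm:SG}
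Every finite non-collinear set in $\R^2$ meets some line in exactly two points.
\end{theorem}

Such a line is called \emph{ordinary}, and one can look for ordinary members of other families of curves.
Elliott \cite{E} did so for circles, and Wiseman and Wilson \cite{WW} for conics.

\begin{theorem}[Wiseman--Wilson]\label{thm:WW}
Every finite set in $\R^2$ that lies on no conic meets some conic in exactly five points.
\end{theorem}

Shorter proofs appear in \cite{Polish, BVZ, CZ}.
Wiseman and Wilson conjectured an analogue in every degree $d$, with $d(d+3)/2$ in place of five.
Cohen and De Zeeuw \cite[Theorem 1.3]{CZ} proved it for $d=3$ and sets of at least $250$ points, and they expected the restriction on the size to be unnecessary.
For large sets and arbitrary $d$, Huicochea \cite{H} found many curves that are determined by the set and contain at most $(3d^2-3d+4)/2$ of its points; for cubics this bound is eleven.

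We give a simpler proof of the theorem of Cohen and De Zeeuw, which also removes the restriction.
As in \cite{CZ}, a \emph{cubic} is the zero set of a polynomial of degree three, and it may be reducible.

\begin{theorem}\label{thm:main}
Every finite set $A\subset\R^2$ that lies on no cubic meets some cubic in exactly nine points.
\end{theorem}

Our framework is that of \cite{CZ}.
The cubics through seven suitable points of $A$ form a projective plane, the other points of $A$ give lines in this plane, and a dual form of Theorem \ref{thm:SG} finds a point on exactly two of the lines while avoiding one exceptional line.
Most of the work in \cite{CZ} lies in choosing the seven points.
They are selected one at a time, in or close to general position, by a counting argument with five cases, and this is where the number $250$ arises.

Our main idea is to choose seven points that are far from general position.
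We put six of them on a conic $C$, possibly a pair of lines, and the seventh point $p$ off $C$.
The exceptional line then accounts for all the points of $C$ at once, and the only other curves that can interfere are lines through $p$.
We also ignore lines with fewer than six points of $A$ and conics with fewer than nine, since they do no harm.
This leaves two short cases.
We do not need the criterion of Eisenbud, Green, and Harris \cite{EGH} for points to impose independent conditions, which is used throughout \cite{CZ}.

Section 2 fixes the terminology and proves three basic lemmas, Section 3 proves Theorem \ref{thm:main}, and Section 4 describes what remains open.

\section{Definitions and lemmas}

We work in $\R\PP^2$.
A \emph{line}, \emph{conic}, or \emph{cubic} is a nonzero real form of degree one, two, or three in three variables, taken up to a scalar, and we use the same letter for its zero set.
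Its \emph{components} are its irreducible real factors.
This convention does not affect Theorem \ref{thm:main}: a nonzero polynomial of degree less than three can be raised to degree three by multiplying it by linear polynomials with no zeros in $A$.
\emph{B\'ezout's inequality} says that curves of degrees $d$ and $e$ with no common component have at most $de$ common points.

From now on, $A$ is a finite set that lies on no cubic.
Any nine points lie on a cubic and any five lie on a conic.
Hence $|A|\geq 10$, every line misses at least six points of $A$, and the points of $A$ off any conic are not collinear.
A cubic is \emph{ordinary} if it contains exactly nine points of $A$, and a line is \emph{rich} if it contains at least six.

If some forms of the same degree have exactly the set $S$ as their common zeros in $A$, then so does a single linear combination of them, because a real vector space is not a finite union of proper subspaces.
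We call this a \emph{generic} combination.

\begin{lemma}\label{lem:few}
If $S\subset A$ consists of two points, or of three non-collinear points, then some conic meets $A$ exactly in $S$.
\end{lemma}
\begin{proof}
For two points, take a line through each that contains no other point of $A$.
For three points, take a generic combination of the three products of two sides of the triangle $S$.
\end{proof}

The next lemma is a form of \cite[Lemma 4.2]{CZ} with a shorter proof.

\begin{lemma}\label{lem:ten}
Let $F$ and $G$ be distinct cubics that contain a seven-point set $B\subset A$ and have at least ten common points in $A$.
Then they have a common factor that is either a rich line with at least three points of $B$, or a conic with at least nine points of $A$ and at least six points of $B$.
\end{lemma}
\begin{proof}
By B\'ezout's inequality, the greatest common divisor $H$ of $F$ and $G$ is a line or a conic.
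The coprime forms $F/H$ and $G/H$ have at most four common zeros in the first case, and one in the second.
All other common points of $F$ and $G$ lie on $H$.
\end{proof}

We also need the dual Sylvester--Gallai theorem with one line avoided.
It is known (see Lenchner \cite{L}), and it plays the same role in \cite{CZ}.
For completeness we prove it, using the nearest-vertex argument of Lang \cite{Lang} with a tie-break to handle parallel lines.

\begin{lemma}\label{lem:dual}
Let $\mathcal L$ be a finite family of lines in $\R\PP^2$ with no common point, and let $\ell_\infty\notin\mathcal L$ be a line.
Then some point off $\ell_\infty$ lies on exactly two lines of $\mathcal L$.
\end{lemma}
\begin{proof}
Send $\ell_\infty$ to infinity, and call a finite point a \emph{vertex} if it lies on at least two lines of $\mathcal L$.
Suppose that every vertex lies on at least three.
The lines have no common point, finite or infinite, so there are a vertex and a line $\ell\in\mathcal L$ missing it.
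Draw $\ell$ horizontally, below this vertex.
Among the lowest vertices strictly above $\ell$, let $v$ be the leftmost.

The non-horizontal lines of $\mathcal L$ through $v$ meet $\ell$ in at least two points, which we call \emph{feet}.
If there are three or more feet, let $w$ be one that lies between two others.
If there are only two, let $w$ be the left one; in this case the horizontal line through $v$ belongs to $\mathcal L$.
Besides $\ell$ and $vw$, a third line of $\mathcal L$ passes through $w$, and it reaches the height of $v$ at a point $v'\neq v$.
If some foot $u$ lies on the same side of $w$ as $v'$ does of $v$, then the segments $wv'$ and $uv$ cross at a vertex above $\ell$ and lower than $v$.
Otherwise there are only two feet, and $v'$ is a vertex to the left of $v$.
Both alternatives contradict the choice of $v$.
\end{proof}

\section{Ordinary cubics}

We begin with the parameter space argument of Cohen and De Zeeuw, arranged so that the exceptional line can come from a conic $E$.

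\begin{lemma}\label{lem:plane}
Let $B\subset A$ have seven points, let $E$ be either the empty set or a conic with exactly six points of $B$, and put $X=A\setminus(B\cup E)$.
Suppose that
\begin{itemize}
\item[$(a)$] no cubic contains $B\cup X$, and
\item[$(b)$] for each $x\in X$, any two distinct cubics containing $B\cup\{x\}$ have at most nine common points in $A$.
\end{itemize}
Then there is an ordinary cubic.
\end{lemma}
\begin{proof}
The cubic forms that vanish on $B$ form a vector space of dimension at least $10-7=3$.
Let $W$ be a three-dimensional subspace.
If $E$ is a conic, let $p$ be the point of $B\setminus E$, and choose $W$ to contain the two-dimensional space
\[W_\infty=\{E\ell:\ell\text{ is a linear form with }\ell(p)=0\},\]
whose set of common zeros is $E\cup\{p\}$.

For $x\in X$, the space $W_x=\{F\in W:F(x)=0\}$ contains two independent forms.
By $(b)$ they have eight or nine common zeros in $A$.
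If they have nine, a generic combination of them is an ordinary cubic.
So we may assume that, for every $x\in X$, the common zeros of $W_x$ in $A$ are exactly $B\cup\{x\}$.
Since $|X|\geq3$ by $(a)$, it follows that no point of $A\setminus B$ is a common zero of $W$.

Thus the spaces $W_x$ are distinct lines in the projective plane $\PP(W)$, and by $(a)$ they have no common point.
If $E$ is a conic, they differ from $W_\infty$, because $x\notin E\cup\{p\}$.
If $E$ is empty, let $W_\infty$ be any other line of $\PP(W)$.
Lemma \ref{lem:dual} gives a cubic $F\in W\setminus W_\infty$ that contains exactly two points of $X$.
It contains no point of $(A\cap E)\setminus B$, as such a point would be a common zero of $W_\infty+\R F=W$.
Hence $F$ is ordinary.
\end{proof}

The following lemma is the main step.
It asks for seven points on a conic, and the freedom to discard one of them will give us condition $(a)$.

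\begin{lemma}\label{lem:conic}
Let $C$ be a conic, let $p\in A\setminus C$, and let $U\subset A\cap C$ have seven points.
Suppose that $C$ is irreducible, or that $C=LM$ for lines $L,M$ with four points of $U$ on $L\setminus M$ and three on $M\setminus L$.
If no rich line contains $p$ and two points of $U$, then there is an ordinary cubic.
\end{lemma}
\begin{proof}
Put $Z=A\setminus C$, which is not collinear.
If $C$ is irreducible, let $M$ be any line that misses $A$.
For $t\in U\setminus M$ write $T_t=U\setminus\{t\}$. Then
\begin{equation}\label{eq:star}
\text{a cubic containing $T_t$ and one more point of $C$ is divisible by $C$.}\tag{$*$}
\end{equation}
For irreducible $C$ this is B\'ezout's inequality.
For $C=LM$, the cubic has four points on one of the two lines, so it is the product of that line and a conic.
This conic contains the three points of $T_t$ on the other line, so it is divisible by that line.

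Suppose first that for every $t\in U\setminus M$ some cubic $D_t$ contains $Z\cup T_t$.
As $D_t$ does not contain $A$, it is not divisible by $C$, so by \eqref{eq:star} it meets $A$ exactly in $Z\cup T_t$.
If $|Z|=3$, then $D_t$ is ordinary and we are done.
Otherwise, take three non-collinear points $S\subset Z$ and a point $s\in Z\setminus S$, and let $K$ be a conic that meets $A$ exactly in $S$ (Lemma \ref{lem:few}).
Each $D_t$ vanishes at all points of $U$ except $t$, so there are scalars $\lambda_t$ for which
\[H=KM-\sum_{t\in U\setminus M}\lambda_tD_t\]
vanishes on $U$.
The form $H$ also vanishes on $S$, and it is nonzero because $H(s)=K(s)M(s)\neq0$.
By \eqref{eq:star}, $H/C$ is then a line containing $S$, which is impossible.

We may therefore fix $T=T_t$ so that no cubic contains $Z\cup T$.
This is condition $(a)$ of Lemma \ref{lem:plane} for $B=T\cup\{p\}$, $E=C$, and $X=Z\setminus\{p\}$.
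To check $(b)$, suppose that distinct cubics $F,G$ contain $B\cup\{x\}$ for some $x\in X$, and have at least ten common points in $A$.
Consider the common factor given by Lemma \ref{lem:ten}.
If it is a rich line, then by our hypothesis on $p$ it contains three points of $T$.
If it is a conic, then it contains five points of $T$.
Either way it shares a component with $C$, by B\'ezout's inequality.
That component has a point outside $T$, so by \eqref{eq:star} both $F$ and $G$ are divisible by $C$.
But then $F/C$ and $G/C$ are both the line through $p$ and $x$, contradicting $F\neq G$.
So $(b)$ holds, and Lemma \ref{lem:plane} applies.
\end{proof}

It remains to find a configuration to which one of these two lemmas applies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If a line $L$ contains exactly six or seven points of $A$, then Lemma \ref{lem:few} gives a conic $K$ that meets $A$ in exactly three or two points respectively, all off $L$, and $LK$ is ordinary.
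So we may assume that every rich line contains at least eight points of $A$.

\bigskip
\noindent\textbf{Case 1:} There are a rich line $L$ and a line $M$ containing three points $m_1,m_2,m_3$ of $A\setminus L$.

Choose $p\in A\setminus(L\cup M)$.
The lines $M,pm_1,pm_2,pm_3$ cover at most four points of $L$, so they miss four points of $A\cap L$.
Let $U$ consist of these four points and $m_1,m_2,m_3$.
No line through $p$ contains two points of $U$, so Lemma \ref{lem:conic} applies with $C=LM$.

\bigskip
\noindent\textbf{Case 2:} There is no such pair of lines.

Then there is at most one rich line.
Call it $L$ if it exists, and otherwise let $L$ be any line.
Choose seven points $B\subset A$, at least six of them off $L$.
Lemma \ref{lem:plane} with $E=\emptyset$ finishes the proof, unless two distinct cubics containing $B$ have at least ten common points in $A$.
In that event, since no rich line contains three points of $B$, Lemma \ref{lem:ten} gives a conic $C$ with at least nine points of $A$ and at least six points of $B$.

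No rich line is a component of $C$, for the other component would then contain five points of $B\setminus L$, putting us in Case 1.
So either $C$ is irreducible, or it consists of two lines with at most five points of $A$ each, and then each of these lines has at least four points of $A$ off the other.
In both situations we can choose $U\subset A\cap C$ as in Lemma \ref{lem:conic}.
Finally, choose $p\in A$ off the cubic $CL$.
No rich line passes through $p$, so Lemma \ref{lem:conic} applies.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} settles the cubic case of the Wiseman--Wilson conjecture, in the form stated in \cite{CZ}, for sets of all sizes.
As in \cite{CZ}, the cubic we find need not be the only one through its nine points, and we do not know whether uniqueness can always be arranged.

The argument does not extend directly to higher degrees.
Two cubics that pass through eight given points and have no common component meet in at most one further point, and if that point belongs to $A$ we already have an ordinary cubic.
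Two such quartics through thirteen given points can meet in three further points, which may take us past the desired number fourteen.
Handling these extra points seems to require a new idea.

\end{document}
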